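\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\ex}{\mathop{\mathrm{ex}}\nolimits}
\newcommand{\ext}{\ex_{\mathrm{top}}}
\newcommand{\score}{\mathop{\mathrm{score}}}

\title{Densities of Graph Families with\\ Finitely Many Forbidden Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limiting densities of minor-closed graph families are rational and form a closed, well-ordered set. We show that all three properties fail for families defined by finitely many forbidden subdivisions, and that the limiting density of such a family need not even be computable. There is a constant $\Delta_0<2$ such that every polynomial-time computable real number in $(\Delta_0,2)$ is the limiting density of one of these families. Every subinterval also contains limiting densities of every computably enumerable Turing degree. The same lists of graphs work as forbidden subgraphs, so there is a finite set $\HH$ of graphs whose Tur\'an number is $(\Delta+o(1))n$ for an uncomputable number $\Delta$.
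\end{abstract}

\section{Introduction}

An $n$-vertex graph with no subdivision of a triangle has at most $n-1$ edges. If we forbid subdivisions of $K_4$ instead, the maximum becomes $2n-3$. For $K_5$ it is $3n-6$~\cite{Mad98}, and for the star $K_{1,4}$ it is $\lfloor 3n/2\rfloor$. Each time, a finite description leads to a linear bound with a rational slope. Must the slope be rational, and can it always be calculated?

For forbidden minors, Eppstein~\cite{Epp} called this slope the \emph{limiting density} and asked which numbers it can be. He proved that the possible values form a countable, closed, well-ordered set, and Kapadia and Norin~\cite{KapNor} proved that they are all rational. Ne\v{s}et\v{r}il asked whether rationality also holds for families closed under topological minors~\cite[Question 8.9]{Nor}. Kapadia and Norin showed that it does not: every real number from $3/2$ upward occurs. However, a family closed under topological minors may need infinitely many forbidden graphs, and an infinite list can spell out the digits of any number. Every minor-closed family is defined by a finite list~\cite{RobSey}. The closer counterpart of Eppstein's question therefore concerns finite lists of forbidden subdivisions, and that is the question we study.

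All graphs are finite and simple. For a set $\HH$ of graphs, let $\ex(n,\HH)$ be the largest number of edges in an $n$-vertex graph with no subgraph in $\HH$, and let $\ext(n,\HH)$ be the largest number when subdivisions of members of $\HH$ are also forbidden. The limiting density is $\limsup\ext(n,\HH)/n$, which is finite for nonempty $\HH$~\cite{Mad67}. We call a number $\Delta$ \emph{realizable} if there is a finite set $\HH$ of connected graphs with
$$\lim_{n\to\infty}\frac{\ext(n,\HH)}{n}=\lim_{n\to\infty}\frac{\ex(n,\HH)}{n}=\Delta.$$

We show that in some interval $(\Delta_0,2)$, every real number computable in polynomial time is realizable (Theorem~\ref{thm:poly}). This includes all the rational and algebraic numbers in the interval, and the numbers $2-\pi/k$ for large integers $k$. We also show that the Turing degrees of realizable numbers are exactly the computably enumerable degrees, and that each of these degrees occurs densely in the interval (Theorem~\ref{thm:degrees}). Thus there is one finite list of graphs whose limiting density no algorithm can approximate to arbitrary precision. This cannot happen if a graph on the list has maximum degree at most three (Theorem~\ref{thm:subcubic}).

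The difficulty is that forbidden graphs can only prohibit structure. They cannot require it, and a graph that carries out a computation stays in the family when the computation is cut short. We therefore make every flaw cost more edges than it can gain. Section~\ref{sec:boards} formulates this as an optimization problem on colored permutations. Section~\ref{sec:graphs} converts that problem into one about graphs, in such a way that the long paths of a subdivision cannot imitate adjacency. Sections~\ref{sec:rule} and~\ref{sec:value} construct instances with prescribed optima. Theorem~\ref{thm:degrees} uses one deep external result, stated as Theorem~\ref{thm:bclv}; Theorem~\ref{thm:poly} does not need it.

\section{Related work}

\subsection{Limiting densities for minors and subdivisions}

McDiarmid and Przykucki~\cite{McDPrz} extended Eppstein's list of small limiting densities to all values up to $2$, so for minors the interval that we consider is completely understood. For topological minors, the closest earlier work is that of Kapadia and Norin~\cite{KapNor}. Besides the result above, they proved that the limiting densities up to $3/2$ are well-ordered, using work of Liu and Thomas~\cite{LiuTho}. We know of no earlier irrational limiting density that comes from a finite list. Our bundles of parallel paths are in the spirit of the doubled paths behind the standard antichains for topological minors~\cite{LiuTho}.

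\subsection{Irrationality and undecidability in extremal problems}

Finite families of hypergraphs can have irrational Tur\'an densities~\cite{BabTal,Pik}. It is undecidable whether a linear inequality holds between homomorphism densities~\cite{HatNor}, and there is a related result for neighborhood statistics of bounded-degree graphs~\cite{Cso}. More recently, Bowen, Chapman, Lubotzky, and Vidick~\cite{BCLV,BCV} refuted the Aldous--Lyons conjecture by showing that the optimal values of certain local tests cannot be approximated algorithmically; their proof builds on $\mathrm{MIP}^*=\mathrm{RE}$~\cite{MIP}. That theorem concerns an infinite sequence of tests. To obtain a single uncomputable number, we simulate the whole sequence with one finite rule.

\subsection{Tilings}

We simulate Turing machines by tiles in the classical way~\cite{Ber}. The idea of a hierarchy whose levels have geometrically decreasing frequencies comes from Robinson's tilings~\cite{Rob}, and Hochman and Meyerovitch~\cite{HocMey} used such a hierarchy to realize prescribed numbers as entropies. Their rules must hold everywhere. Ours may be broken at a bounded cost per violation, and our structures need not resemble the plane.

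\section{Boards and their values}
\label{sec:boards}

A \emph{board} is a finite nonempty set $X$ of colored points, together with seven permutations $\pi_1,\dots,\pi_7$ of $X$. The distance between two points is the length of a shortest word in the permutations and their inverses that takes one to the other. A ball of radius $t$ has at most $15^t$ points. The \emph{view} of radius $r$ from $x$ records the color of $vx$ for every word $v$ of length at most $r$, and records which pairs of these words take $x$ to the same point.

A \emph{rule} specifies a set of colors $\{1,\dots,a\}$, a \emph{score} in $\{0,\dots,28\}$ for each color, a radius $r$, and a set of permitted views. We write $\score(X)$ for the total score of the points of $X$. A \emph{system} is a rule together with a finite list of \emph{forbidden strings}. Each forbidden string is a sequence of colors $\gamma_1,\dots,\gamma_\ell$ assigned to one permutation $\pi_j$. An \emph{occurrence} of it is a sequence of points $x,\pi_jx,\dots,\pi_j^{\ell-1}x$, not necessarily distinct, with those colors.

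A \emph{fault set} of a board is a set $F\subseteq X$ that contains every point whose view is not permitted and meets every occurrence of a forbidden string. A system has \emph{value} $\xi\ge0$ with \emph{penalty} $\kappa$, a positive integer, if the following hold.
\begin{itemize}
\item[(V1)] For every $\epsilon>0$, some board $X$ has $\score(X)\ge(\xi-\epsilon)|X|$ and a fault set of size at most $\epsilon|X|$.
\item[(V2)] Every board $X$ and every fault set $F$ of $X$ satisfy $\score(X)\le\xi|X|+\kappa|F|$.
\end{itemize}
We will use one rule and one penalty throughout, and vary only the strings. Strings can control frequencies, as follows.

\begin{lemma}
\label{lem:frequency}
Let $\psi$ map the colors to $\{0,\dots,\sigma\}$, and let $s\ge0$ and $N\ge1$ be integers. Suppose that, for some $\pi_j$, every string of length $\ell\le N$ whose $\psi$-sum exceeds $\lceil \ell s/N\rceil$ is forbidden. Then the $\psi$-sum of a board $X$ with fault set $F$ is at most $s|X|/N+(\sigma+1)|F|$.
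\end{lemma}

\begin{proof}
If a cycle of $\pi_j$ of length $\ell$ avoids $F$, then going around it $N$ times gives $\ell$ strings of length $N$, so its sum is at most $\ell s/N$. Deleting $F$ breaks the other cycles into at most $|F|$ paths. A path of length $\ell$ splits into strings of length $N$ and one shorter string, so its sum is at most $\ell s/N+1$. The points of $F$ contribute at most $\sigma|F|$.
\end{proof}

\section{Limiting density from boards}
\label{sec:graphs}

Fix a system of value $\xi$ and penalty $\kappa$, whose rule has $a$ colors and radius $r$. Set
$$\rho=8(r+1),\quad K=3\cdot2^\rho,\quad g=(2\kappa+28)K+56,\quad \Lambda=200a+56,\quad b_0=g(2\Lambda+1)+7.$$
These numbers do not depend on the forbidden strings. Fix an integer $b\ge b_0$, and let
$$\theta=\frac1{3b-1+\xi/7},\qquad \Delta=2-\theta.$$
In this section we prove that $\Delta$ is realizable.

\subsection{Reduced graphs}

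Call a graph \emph{reduced} if its minimum degree is at least two and no two vertices of degree two are adjacent. Its \emph{branch vertices} are those of degree at least three. A \emph{thread} between two branch vertices is either an edge or a two-edge path whose middle vertex has degree two. The \emph{multiplicity} $\mu(uv)$ is the number of threads between $u$ and $v$. The \emph{skeleton} is the graph on the branch vertices in which $uv$ is an edge when $\mu(uv)>0$. The notation $\deg v$ always refers to the degree in the whole graph.

\begin{lemma}
\label{lem:count}
Let $G$ be reduced, with set of branch vertices $W$ and with a skeleton of maximum degree at most three. Then
$$|E(G)|-\Delta|V(G)|\le\frac\theta2\sum_{v\in W}\Bigl(\deg v-3b-\frac\xi7\Bigr).$$
Equality holds if the skeleton is cubic and each of its edges is an edge of $G$.
\end{lemma}

\begin{proof}
Let $G$ have $p$ edges within $W$ and $q$ vertices of degree two. Then $|E(G)|=p+2q$, $|V(G)|=|W|+q$, and $\sum_{v\in W}\deg v=2p+2q$. The left side therefore equals
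$$(1-\theta)p+\frac\theta2\sum_{v\in W}\deg v-(2-\theta)|W|.$$
Now use $p\le3|W|/2$ and $1+1/\theta=3b+\xi/7$.
\end{proof}

\subsection{The graph of a board}

Given a board $X$, we first build a cubic graph with integer labels on its edges. For each point $x$, take a cycle $Z_x$ with vertices $x_1,\dots,x_{14}$ in order. For $1\le j\le7$, join $x_j$ to $y_{j+7}$, where $y=\pi_jx$, by a \emph{port edge} with label $j$. The resulting graph is simple even when $y=x$.

If $x$ has color $\gamma$, give $x_{14}x_1$ the label $200\gamma$. Label the other edges of $Z_x$ in turn so that the three labels at each vertex sum to zero. This is consistent at $x_{14}$, because the two port edges with any given label meet the cycle at positions of opposite parity. The label of $x_ix_{i+1}$ is within $56$ of $(-1)^i200\gamma$, so every label has absolute value at most $\Lambda$.

The labels distinguish cycle edges from port edges. They also determine the numbering of each cycle and its color: the port labels give the direction, and $x_1$ is the vertex with port label $1$ that is entered by a positive edge.

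For a fault set $F$ of $X$, define $G(X,F)$ as follows. Delete the cycles $Z_x$ with $x\in F$. Give each remaining edge with label $c$ the multiplicity $b+gc$, and add the score of $x$ to the multiplicity of $x_{14}x_1$. Finally, replace each edge of multiplicity $\mu$ by one edge and $\mu-1$ paths of length two.

We call the graphs $G(X,F)$ \emph{models}. A model is reduced, and its skeleton is the labeled graph left after the deletions. Its multiplicities are at most $b+g\Lambda+28$. The vertices $x_1$ and $x_{14}$ have degree at most $3b$ plus the score of $x$, and all other vertices have degree at most $3b$.

\begin{lemma}
\label{lem:paths}
Let $u$ be a branch vertex of a model.
\begin{enumerate}
\item There are no four paths from $u$ to other branch vertices that are disjoint except at $u$.
\item The number of internally disjoint paths from $u$ to another branch vertex $v$ is at most $\mu(uv)+2$ if $uv$ is an edge of the skeleton, and at most three otherwise.
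\end{enumerate}
\end{lemma}

\begin{proof}
Each of these paths begins with a thread from $u$ to one of its at most three neighbors in the skeleton.
\end{proof}

Let $n_1$ be the larger of $K$ and $14$ times the greatest length of a forbidden string. Define $\HH$ to be the finite set of connected graphs with at most $n_1(6b+57)$ vertices that have no subdivision in any model.

\subsection{Recovering a board from a graph}

Throughout this subsection, $G$ is a reduced graph with no subgraph in $\HH$, and $W$ is its set of branch vertices. Every connected subgraph $J$ of $G$ with at most $n_1(6b+57)$ vertices has a subdivision in some model. In that subdivision, the vertices of degree at least three in $J$ become branch vertices of the model.

\begin{lemma}
\label{lem:coarse}
The graph $G$ has maximum degree at most $3b+28$, its skeleton has maximum degree at most three, and its multiplicities are at most $b+g\Lambda+30$.
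\end{lemma}

\begin{proof}
No model contains a subdivision of $K_{1,3b+29}$. If a vertex had four neighbors in the skeleton, take one thread to each of them, together with three edges at each of them. This subgraph contradicts the first part of Lemma~\ref{lem:paths}. The last claim follows by applying the second part to the threads between two vertices.
\end{proof}

Give each skeleton edge of $G$, of multiplicity $\mu$, the label $\lceil(\mu-b-28)/g\rceil$. In a model, this formula returns the original labels. Call $v\in W$ \emph{deficient} if $\deg v\le3b+56-g$.

\begin{lemma}
\label{lem:copy}
Let $A$ be a set of at most $n_1$ non-deficient branch vertices that is connected in the skeleton of $G$. Then there is an injection $\phi$ from $A$ and its skeleton neighbors to the branch vertices of a model with the following property. Each $u\in A$ has three skeleton edges, $\phi$ maps them onto the three skeleton edges at $\phi(u)$ preserving labels, and $\deg u\le\deg\phi(u)$.
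\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coarse}, two skeleton edges at $u\in A$ account for at most $2(b+g\Lambda+30)$ of its degree. What remains is at least $b-g(2\Lambda+1)-3\ge4$. So $u$ has three skeleton edges, each of multiplicity at least four.

Let $J$ be the union of the threads with an end in $A$. It has at most $n_1(6b+57)$ vertices, so it has a subdivision in a model. Let $\phi$ be the associated map on vertices. By Lemma~\ref{lem:paths}, $\phi$ sends the three skeleton neighbors of $u$ to the three skeleton neighbors of $\phi(u)$.

Let $v$ be one of the three. A path that represents a thread between $u$ and $v$ avoids the images of the other two, so it is itself a thread. Hence $\mu(uv)\le\mu(\phi(u)\phi(v))$. Summed over the three choices of $v$, the differences between the two sides total
$$\deg\phi(u)-\deg u\le(3b+28)-(3b+57-g)=g-29.$$
Thus, if $\phi(u)\phi(v)$ has label $c$, then $b+g(c-1)+29\le\mu(uv)\le b+gc+28$, and $uv$ also has label $c$.
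\end{proof}

\begin{lemma}
\label{lem:decode}
We have $\sum_{v\in W}(\deg v-3b)\le\xi|W|/7$.
\end{lemma}

\begin{proof}
A \emph{site} is a 14-cycle in the skeleton of $G$ which, with the third edges at its vertices, is labeled like a cycle $Z_x$ with its port edges. The labels give each site a color and a numbering, and they force distinct sites to be disjoint. Let $Y$ be the set of sites, so that $|Y|\le|W|/14$. Put $\pi_jy=y'$ when a port edge joins vertex $j$ of $y$ to vertex $j+7$ of $y'$. These maps are partial injections. Extend them arbitrarily to permutations, making $Y$ a board if it is nonempty.

Let $D$ be the number of deficient vertices. Call $v\in W$ \emph{regular} if no deficient vertex is within distance $\rho$ of it in the skeleton. At most $KD$ vertices are irregular.

For regular $v$, apply Lemma~\ref{lem:copy} to the ball of radius $\rho$ around $v$, obtaining a map into a model $G(X,F)$. Suppose $\phi(v)$ lies on $Z_x$; then $x\notin F$. Each cycle $Z_{x'}$ has diameter seven, so the cycles of all points within distance $r$ of $x$ lie within distance $\rho$ of $\phi(v)$. Moving outward from $v$ one edge at a time, we see that these cycles are present in the model and pull back to sites of $G$, with the same colors and port edges. Therefore $v$ lies in a site whose view in $Y$ equals the view from $x$, and this view is permitted. Also, $\deg v-3b$ is at most the score of this site if $v$ has number $1$ or $14$, and is at most zero otherwise.

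Let $F'$ be the set of sites that contain an irregular vertex, so that $|F'|\le KD$. We claim that $F'$ is a fault set. The sites outside $F'$ have permitted views. If a forbidden string occurred on sites outside $F'$, then consecutive sites would be joined by actual port edges. Lemma~\ref{lem:copy}, applied to the union of these sites, would give an occurrence of the same string in some board, avoiding a fault set of that board. This is impossible, and the claim follows.

By (V2), $\score(Y)\le\xi|Y|+\kappa KD$; the same bound is trivial if $Y$ is empty. In the sum that we are estimating, the regular vertices contribute at most $2\score(Y)$. Each irregular vertex contributes at most $28$, and each deficient vertex at most $56-g$. The sum is therefore at most
$$2\xi|Y|+\bigl((2\kappa+28)K+56-g\bigr)D=2\xi|Y|\le\xi|W|/7.\qedhere$$
\end{proof}

\subsection{The density of the resulting family}

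\begin{lemma}
\label{lem:realize}
If a system has value $\xi$ with penalty $\kappa$, and $b\ge b_0$, then $2-1/(3b-1+\xi/7)$ is realizable.
\end{lemma}

\begin{proof}
Suppose some graph with no subgraph in $\HH$ has $|E|>\Delta|V|$, and let $G$ be one with the fewest vertices. Since $\Delta>3/2$, the inequality would survive the deletion of a vertex of degree at most one, or of two adjacent vertices of degree two. So $G$ is reduced, and Lemmas~\ref{lem:count}, \ref{lem:coarse}, and~\ref{lem:decode} give a contradiction. Hence
$$\ext(n,\HH)\le\ex(n,\HH)\le\Delta n.$$

For the lower bound, take $X$ and $F$ as in (V1). If no cycles were deleted, the equality case of Lemma~\ref{lem:count} would give $|E|-\Delta|V|=\theta(\score(X)-\xi|X|)$. The deletions change this by $O(|F|)$, so $G(X,F)$ has density at least $\Delta-O(\epsilon)$. By the definition of $\HH$, it contains no subdivision of a member of $\HH$. The members are connected, so the same is true of any disjoint union of copies of $G(X,F)$ and isolated vertices. Thus $\ext(n,\HH)/n\to\Delta$.
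\end{proof}

\section{A universal rule}
\label{sec:rule}

We now describe the rule, naming its permutations $R,U,T,C_1,C_2,B,P$. Each condition below is imposed at a point and involves only points within a fixed distance of it. In the lemmas, $X$ is any board and $F$ is any fault set.

\subsection{Sheets}

We use words over a fixed alphabet with several tracks. A word displays:
\begin{itemize}
\item a \emph{code} $e$ for a one-tape binary Turing machine, followed by an end marker;
\item a \emph{level} $k\ge0$, written as $k$ ones followed by at least one zero;
\item in its first symbol, a \emph{bonus} in $\{0,\dots,7\}$, a \emph{flag} bit, and a \emph{demand} bit;
\item an \emph{instruction track}, described in Section~\ref{sec:tests}.
\end{itemize}
The instruction track is either blank throughout or nonblank throughout. In the second case we call the word and its symbols \emph{testing}.

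A word $w$ is \emph{legal} if the machine $e$, given the level and the flag, halts within $|w|$ steps and outputs the number $|w|$ together with the bonus, demand bit, and instructions displayed by $w$. There is at most one legal word with a given code, level, and flag. Fix a deterministic machine that recognizes the legal words without leaving its input cells, and that always halts after at least $|w|$ and at most polynomially many steps. The \emph{area} of a legal word is the number of cells in the space-time diagram of this machine on that word.

A color is either blank or carries a \emph{tile}, which records the contents of one cell of a space-time diagram and the input symbol of its column. A color also says whether there is an \emph{arrow} from $x$ to $Rx$, and whether there is one from $x$ to $Ux$. In addition it carries a \emph{corner bit}, an \emph{index} in $\{1,2\}$, a \emph{carry bit}, and a \emph{base score} in $\{0,\dots,21\}$. Its score is the base score, plus the bonus of its input symbol if the corner bit is set.

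A \emph{bottom point} is a tiled point with no incoming $U$-arrow. A \emph{corner} is a tiled point with no incoming arrow of either kind. We impose two conditions.
\begin{itemize}
\item[(S1)] Arrows join only tiled points, and the corner bit is set exactly at corners. The two ends of an $R$-arrow agree on whether they have an incoming $U$-arrow, and on whether they have an outgoing one. The same holds with $R$ and $U$ exchanged. If $x$ has outgoing arrows of both kinds, then $RUx=URx$.
\item[(S2)] Tiles obey the usual constraints for a space-time diagram, with $R$ pointing right and $U$ pointing up. Input symbols are copied upward. Bottom points show the initial configuration, with the head at the corner. Each tile determines, with its neighbors, the tile above it. The head's tile has an outgoing $U$-arrow unless the state is halting, in which case it has none and the state must be accepting.
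\end{itemize}

The \emph{sheet} of a corner $y$ is the set of points reached from $y$ by following $R$-arrows through bottom points and then following $U$-arrows. A corner is \emph{sound} if its sheet avoids $F$.

\begin{lemma}
\label{lem:sheets}
At most $|F|$ corners are unsound. The sheet of a sound corner is the space-time diagram of a legal word. If the $R$-path from a corner spells a legal word of area $\alpha$, and no point of $F$ is within distance $2\alpha$ of the corner, then the corner is sound.
\end{lemma}

\begin{proof}
From any point of a sheet we recover its corner by following $U$-arrows backward as far as possible, and then $R$-arrows. So the sheets are disjoint, which proves the first claim.

The $R$-path from a corner is finite, since $R$ is injective and the corner has no incoming arrow. As long as we meet no point of $F$, conditions (S1) and (S2) make this path an initial configuration, and make each further row the next configuration, of the same width. The rows end exactly when the machine halts, and it must accept. This proves the second claim. It proves the third as well, because the whole diagram lies within distance $2\alpha$ of the corner.
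\end{proof}

We attribute the level, flag, and demand bit of this legal word to the sound corner.

\subsection{Levels}

Each sheet of positive level must have two children of its own, one level below it. To enforce this, we impose the following for $i=1,2$ at each bottom point $x$ with level symbol $1$.
\begin{itemize}
\item[(L1)] If $x$ is a corner, then $C_ix$ is a corner with index $i$. If the demand bit of $x$ is set, then $C_ix$ is flagged.
\item[(L2)] If $Rx$ has level symbol $1$, then $C_ix$ has level symbol $1$ and an outgoing $R$-arrow, and $C_iRx=RC_ix$. Otherwise, $C_ix$ has level symbol $0$.
\end{itemize}
Let $n_k$ be the number of sound corners of level $k$, and let $n_k^*$ be the number of these that are flagged. Let $u_k$ be the number of unsound corners among their \emph{children} $C_1x$ and $C_2x$.

\begin{lemma}
\label{lem:levels}
We have $\sum_{k\ge1}u_k\le|F|$, and $2n_k\le n_{k-1}+u_k$ for all $k\ge1$. If every flagged sound corner of level $k$ has its demand bit set, then also $2n_k^*\le n_{k-1}^*+u_k$.
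\end{lemma}

\begin{proof}
The index of a child determines which of $C_1$ and $C_2$ leads to it, and these maps are injective. So no corner is a child twice. By (L2), the level track of a child of a sound level-$k$ corner begins with exactly $k-1$ ones. Such a child is therefore unsound or has level $k-1$. The claims now follow from (L1) and Lemma~\ref{lem:sheets}.
\end{proof}

\subsection{Tests}
\label{sec:tests}

A \emph{test} consists of generators $s_1,\dots,s_h$ of a free group and a Boolean formula whose atoms have the form $vx=x$, for elements $v$ of the group. In an action of the group on a finite nonempty set, a point $x$ \emph{passes} if it satisfies the formula, and otherwise \emph{fails}.

\begin{theorem}[Bowen, Chapman, Lubotzky, and Vidick~\cite{BCLV,BCV}]
\label{thm:bclv}
There is an algorithm that, given a Turing machine, outputs a test and a rational $\lambda>0$ with the following properties. If the machine halts, then there are finite actions in which the fraction of failing points is arbitrarily small. If it does not halt, then in every finite action the fraction of failing points is at least $\lambda$.
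\end{theorem}

In those papers, a \emph{subgroup test} is a probability distribution on finitely many such formulas. Its \emph{sofic value} is the supremum, over finite actions, of the probability that a random point satisfies a random formula. The main theorem of~\cite{BCV} and the reduction in~\cite{BCLV} produce a subgroup test whose sofic value is $1$ if the machine halts, and at most $1-\lambda$ otherwise, with $\lambda$ computable from the machine. Taking the conjunction of its formulas of positive probability gives the statement above.

We turn a test into instructions as follows. Write its formula in conjunctive normal form. For each group word in it and each suffix $v$ of that word, add the always true clause $(vx=x)\vee(vx\ne x)$. Replace each $s_i^{\pm1}$ by $U^{-i}B^{\pm1}U^i$. For each literal, write the resulting \emph{moves} $U^{\pm1},B^{\pm1}$ in the order in which they are applied, followed by the sign $=$ or $\ne$. End each clause with a semicolon, and pad the track with an idle symbol.

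The idea is that $B$ stores the generator $s_i$ in row $i$, while $P$ points to the current position of a walker that executes the moves. We impose the following at each point $x$ with a testing symbol.
\begin{itemize}
\item[(T1)] The points $B^{\pm1}x$ have the same input symbol as $x$, and agree with $x$ on whether they have an incoming $R$-arrow and whether they have an outgoing one. If $x$ has an outgoing one, then $B^{\pm1}Rx=RB^{\pm1}x$.
\item[(T2)] Suppose $x$ is a bottom point. If $x$ is a corner or the preceding instruction is not a move, then $Px=x$. If the instruction at $x$ is a move $Q$, then $PRx=RQPx$. If that move is $U$ or $U^{-1}$, then $Px$ has an outgoing or incoming $U$-arrow, respectively. If the instruction is a sign, then $Px$ is a bottom point.
\item[(T3)] At a bottom point $x$, call the sign $=$ true if $Px=x$, and the sign $\ne$ true if $Px\ne x$. The carry bit records, from left to right, whether the current clause has had a true sign. It must be set at each semicolon.
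\end{itemize}
This completes the rule.

\begin{lemma}
\label{lem:sound}
Let $w$ be a legal word of area $\alpha$ that carries the instructions of a test. If at least a fraction $\lambda$ of the points fail this test in every finite action, then at most $15^{3\alpha}|F|/\lambda$ sound corners have the word $w$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of these corners. Call $y\in Y$ \emph{safe} if no point of $F$ is within distance $3\alpha$ of it. At most $15^{3\alpha}|F|$ members of $Y$ are unsafe. The permutations $t_i=U^{-i}BU^i$ define an action of the free group on all of $X$.

Let $y$ be safe, and consider the moves of one literal. We claim that, if $z$ is the result of applying some initial sequence of these moves to $y$, then $z$ begins a maximal $R$-path that spells $w$. We also claim that the pointer at the next instruction, in column $c$, is $P(R^cy)=R^cz$, where the corner is in column $0$.

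Both claims hold before the first move, by (T2). All the paths involved lie within distance $2|w|$ of $y$, so they avoid $F$. A move $B^{\pm1}$ carries the path of $z$ to another path spelling $w$, and commutes with $R$ along it, by (T1). A move $U^{\pm1}$ follows an arrow in column $c$, by (T2). It then has the same two properties by (S1) and (S2). In either case $P(R^{c+1}y)=RQR^cz=R^{c+1}Qz$, which proves the claims by induction.

When the sign is reached, $z=vy$, where $v$ is the word of the literal evaluated in the $t_i$. The sign is therefore true exactly when the literal holds at $y$. By (T3), $y$ passes in the action on $X$. Moreover, $R^cz$ is a bottom point, so $z$ is a corner. By Lemma~\ref{lem:sheets}, $z\in Y$. Because of the added clauses, every intermediate point in the evaluation of a word of the test at $y$ also lies in $Y$.

Extend the restriction of $t_i$ to $Y\cap t_i^{-1}Y$ to a permutation $s_i$ of $Y$. At a safe point, the words of the test have the same values under the $s_i$ as under the $t_i$. So all safe points pass in this action on $Y$, and $\lambda|Y|\le15^{3\alpha}|F|$.
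\end{proof}

\begin{lemma}
\label{lem:complete}
Let $w$ be a legal word that carries the instructions of a test with $h\le|w|$ generators. Take one copy of its space-time diagram for each point of a finite action. Then $B$, $P$, and the carry bits can be chosen on these copies so that (T1)--(T3) hold everywhere except in the copies of failing points.
\end{lemma}

\begin{proof}
The diagram has rows $0,1,\dots,h$ and possibly more. For $1\le i\le h$, let $B$ take row $i$ of the copy of $y$ to row $i$ of the copy of $s_iy$, preserving columns. Let it fix the other rows. Define $P$ on the bottom points by (T2). It preserves columns, and within a column it permutes the copies, so it is injective and extends to a permutation. Set the carry bits as (T3) prescribes. The only condition that can fail is the one at a semicolon, and only in the copy of a failing point.
\end{proof}

\section{Systems with a prescribed value}
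\label{sec:value}

A real number $\xi$ is \emph{polynomial-time computable} if an integer within $1$ of $2^n\xi$ can be computed in time polynomial in $n$.

\begin{lemma}
\label{lem:value}
Let $\xi_0\in(0,21]$ be polynomial-time computable, and let $E$ be a computably enumerable set of positive integers. For every sufficiently large integer $\nu$, there are a computable sequence of positive integers $L_1,L_2,\dots$ with $L_{m+1}\ge L_m+2$ and a system with the rule of Section~\ref{sec:rule} that has penalty $73$ and value
$$\xi=\xi_0+2^{-\nu}\sum_{m\in E}2^{-L_m}.$$
\end{lemma}

\begin{proof}
Put $N=2^\nu$.

\emph{Digits.} In polynomial time we can compute integers $q_n$ with $2\le2^n\xi_0-q_n\le4$. Let $s=q_\nu$, which lies in $[0,21N]$ for large $\nu$. Let $\beta_0=0$ and $\beta_k=q_{\nu+k}-2q_{\nu+k-1}$ for $k\ge1$. Then $0\le\beta_k\le6$, and
$$\xi_0=\frac1N\Bigl(s+\sum_k\beta_k2^{-k}\Bigr).$$

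\emph{Blocks.} For each $m$, apply Theorem~\ref{thm:bclv} to a machine that halts exactly when $m\in E$. This gives test number $m$ and a gap $\lambda_m$. Run a procedure that, for $m=1,2,\dots$ in turn, writes the instructions of this test, and writes its number of generators and $\lceil1/\lambda_m\rceil$ in unary. Let $\tau_m$ be the time at which it finishes with $m$. Set
$$L_0=\nu,\qquad j_m=L_{m-1}+\tau_m,\qquad L_m=j_m+2^{j_m}.$$
Block $m$ is the interval of levels $[j_m,L_m]$. By running the procedure for $k$ steps, we can find the block containing $k$, if there is one, in time polynomial in $k+\nu$. If $E$ is empty, we use no blocks and do not need Theorem~\ref{thm:bclv}; the sequence $L_m$ is then irrelevant.

\emph{Words.} Choose a code $e$ whose legal words are the following.
\begin{itemize}
\item For every level $k$ there is an unflagged word, with bonus $\beta_k$, no demand, and no instructions.
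\item For each $k$ in block $m$ there is also a flagged word. It carries test $m$ if $k=j_m$. Its demand bit is set if $k>j_m$. Its bonus is $\beta_k+1$ if $k=L_m$, and $\beta_k$ otherwise.
\end{itemize}
These data can be computed in time polynomial in $k+\nu$, by a fixed program with $\nu$ built in. We can therefore give the words length $(k+\nu)^c$, for a constant $c$ independent of $\nu$. Their areas are then at most $\alpha_k=(k+\nu)^{c'}$ for another such constant $c'$. The numbers $j_m$ are distinct and exceed $\nu$, so for large $\nu$ we have
\begin{equation}
\label{eq:large}
\sum_k\alpha_k2^{-k}\le N\qquad\text{and}\qquad\sum_m j_m\,15^{3\alpha_{j_m}}\,2^{-2^{j_m}}\le1.
\end{equation}

\emph{Strings.} Along $R$, forbid the strings that start with a corner bit, follow arrows, and disagree on the code track with $e$ and its end marker. Only strings of length at most $|e|+1$ are needed. Every sound corner then has code $e$. Along $T$, forbid the strings of Lemma~\ref{lem:frequency} for two functions. The first is the base score, with frequency $s/N$. The second is the indicator of the colors with a corner bit and level symbol $0$, with frequency $1/N$.

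\emph{Proof of (V2).} By Lemma~\ref{lem:frequency}, the base scores total at most $s|X|/N+22|F|$, and $n_0\le|X|/N+2|F|$. Iterating Lemma~\ref{lem:levels} gives
$$n_k\le2^{-k}\frac{|X|}N+\eta_k,\qquad\text{where}\quad\eta_k=2^{1-k}|F|+\sum_{i=1}^k2^{i-k-1}u_i.$$
These errors satisfy $\sum_k\eta_k\le5|F|$. The points of $F$ and the unsound corners have bonuses totaling at most $14|F|$. The sound corners have bonuses totaling $\sum_k\beta_kn_k+\sum_mn^*_{L_m}$. For $m\in E$ we use $n^*_{L_m}\le n_{L_m}$, and obtain
$$\sum_k\beta_kn_k+\sum_{m\in E}n^*_{L_m}\le\Bigl(\xi-\frac sN\Bigr)|X|+35|F|.$$
For $m\notin E$, Lemma~\ref{lem:sound} gives $n^*_{j_m}\le j_m15^{3\alpha_{j_m}}|F|$, while Lemma~\ref{lem:levels} gives
$$n^*_{L_m}\le2^{-2^{j_m}}n^*_{j_m}+\sum_{k=j_m+1}^{L_m}u_k.$$
The blocks are disjoint, so \eqref{eq:large} yields $\sum_{m\notin E}n^*_{L_m}\le2|F|$. Altogether, $\score(X)\le\xi|X|+73|F|$.

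\emph{Proof of (V1).} Fix a top level $t$ and a number $\epsilon>0$. For each $m\in E$ with $j_m\le t$, choose a finite action in which at most a fraction $\epsilon$ of the points fail test $m$. Let $M$ be a common multiple of the sizes of these actions.

Take a set $X$ of $2^tMN$ points, and place in it $2^{t-k}M$ disjoint sheets of each level $k\le t$. They fit by \eqref{eq:large}; leave the other points blank. Use flagged words in the blocks with $m\in E$, and unflagged words at all other levels. Give each sheet of level $k\ge1$ two children of level $k-1$, and let $C_1$ and $C_2$ map its first $k$ bottom points to theirs. Divide the testing sheets of each block into copies of the chosen action, and apply Lemma~\ref{lem:complete}. Extend all partially defined maps to permutations.

There are exactly $|X|/N$ corners of level $0$. Let $T$ be a single cycle through $X$ on which they occur $N$ steps apart. Give the $i$th point of this cycle the base score $\lfloor(i+1)s/N\rfloor-\lfloor is/N\rfloor$. No forbidden string occurs, so the sheets of the failing points form a fault set, of size at most $\epsilon|X|$. The average score is
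$$\frac1N\Bigl(s+\sum_{k\le t}\beta_k2^{-k}+\sum_{m\in E,\ L_m\le t}2^{-L_m}\Bigr),$$
which tends to $\xi$ as $t$ grows.
\end{proof}

\section{Main results}

Let $b_0$ be the constant of Section~\ref{sec:graphs} for the rule of Section~\ref{sec:rule} and the penalty $73$. Put $\Delta_0=2-1/(3b_0-1)$.

\begin{theorem}
\label{thm:poly}
Every polynomial-time computable real number in $(\Delta_0,2)$ is realizable.
\end{theorem}

\begin{proof}
Given such a number $\Delta$, write $1/(2-\Delta)=3b-1+\xi_0/7$ with $b\ge b_0$ an integer and $0<\xi_0\le21$. Then $\xi_0$ is polynomial-time computable. Apply Lemma~\ref{lem:value} with $E$ empty, and then Lemma~\ref{lem:realize}.
\end{proof}

\begin{corollary}
The set of limiting densities of families defined by finitely many forbidden subdivisions contains transcendental numbers, is not well-ordered, and is not closed.
\end{corollary}

\begin{proof}
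It contains $2-\pi/k$ for all large integers $k$. It also contains all the rationals of an interval, and it is countable.
\end{proof}

\begin{theorem}
\label{thm:degrees}
For every computably enumerable set $E$, every open subinterval of $(\Delta_0,2)$ contains a realizable number that is Turing equivalent to $E$. Conversely, every realizable number is Turing equivalent to a computably enumerable set.
\end{theorem}

\begin{proof}
Choose a rational number in the subinterval, and define $b$ and $\xi_0$ from it as in the previous proof. Lemmas~\ref{lem:value} and~\ref{lem:realize} realize the number $\Delta=2-1/(3b-1+\xi/7)$. For large $\nu$ it lies in the subinterval.

The numbers $\Delta$ and $z=\sum_{m\in E}2^{-L_m}$ can be computed from each other, and $z$ can be computed from $E$. In the other direction, suppose that we know the members of $E$ below $m$, and subtract their terms from $z$. What remains is at least $2^{-L_m}$ if $m\in E$, and at most $2^{-L_m}/3$ otherwise. So approximations to $z$ decide membership in $E$.

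For the converse, the family defined by a finite set of connected graphs has decidable membership and is closed under disjoint unions. Its limiting density is thus the supremum of the densities of its members. It follows that the set of rationals below the limiting density is computably enumerable.
\end{proof}

\begin{corollary}
There is a finite set $\HH$ of connected graphs for which $\ex(n,\HH)/n$ and $\ext(n,\HH)/n$ converge to the same uncomputable number. In particular, no algorithm can approximate the limiting density to a requested precision from a finite list of forbidden subgraphs or subdivisions.
\end{corollary}

\begin{proof}
Take $E$ to be the halting problem.
\end{proof}

Eppstein's separator argument shows that, in any such example, every forbidden graph must have a vertex of degree at least four.

\begin{theorem}
\label{thm:subcubic}
Let $\HH$ be a finite set of connected graphs, each with at least one edge. If one of them has maximum degree at most three, then $\lim\ext(n,\HH)/n$ is a computable number.
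\end{theorem}

\begin{proof}
Call this limit $\Delta$. A graph of maximum degree at most three is a minor of $G$ only if $G$ contains a subdivision of it. Our family therefore lies in a proper minor-closed family. By~\cite[Lemma 11]{Epp}, there is a constant $c$ with the following property. For $0<\epsilon<1$, the edges of any $n$-vertex member can be partitioned among subgraphs that have at most $c/\epsilon^2$ vertices each and at most $(1+\epsilon)n$ vertices in total. Let $\delta$ be the greatest density of a member with at most $c/\epsilon^2$ vertices, which can be found by exhaustive search. Then $\delta\le\Delta\le(1+\epsilon)\delta$.
\end{proof}

\section{Conclusions}

With finitely many forbidden subdivisions, limiting densities lose the rationality and the order structure that they have for minors, and they can be as hard to compute as the halting problem. We have determined their Turing degrees when the forbidden graphs are connected, but we have not determined the numbers themselves. Several questions remain.
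\begin{itemize}
\item Is every number in $(\Delta_0,2)$ that is the limit of a computable increasing sequence of rationals realizable? This condition is necessary. Our uncomputable examples differ from a polynomial-time computable number only by a very sparse sum of powers of two.
\item What is the infimum of the irrational realizable numbers? Our $\Delta_0$ is extremely close to $2$. Is the answer the threshold $3/2$ found by Kapadia and Norin for infinite lists?
\item Does Theorem~\ref{thm:poly} extend to all polynomial-time computable numbers above $2$?
\item Can a single forbidden subdivision give an irrational or uncomputable limiting density?
\item Can the computable number in Theorem~\ref{thm:subcubic} be irrational?
\end{itemize}

\raggedright
\begin{thebibliography}{99}

\bibitem{BabTal}
R.~Baber and J.~Talbot.
New Tur\'an densities for 3-graphs.
{\em Electron. J. Combin.} 19(2):P22, 2012.

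\bibitem{Ber}
R.~Berger.
The undecidability of the domino problem.
{\em Mem. Amer. Math. Soc.} 66, 1966.

\bibitem{BCLV}
L.~Bowen, M.~Chapman, A.~Lubotzky, and T.~Vidick.
The Aldous--Lyons conjecture I: Subgroup tests.
arXiv:2408.00110.

\bibitem{BCV}
L.~Bowen, M.~Chapman, and T.~Vidick.
The Aldous--Lyons conjecture II: Undecidability.
arXiv:2501.00173.

\bibitem{Cso}
E.~Cs\'oka.
An undecidability result on limits of sparse graphs.
{\em Electron. J. Combin.} 19(2):P21, 2012.

\bibitem{Epp}
D.~Eppstein.
Densities of minor-closed graph families.
{\em Electron. J. Combin.} 17(1):R136, 2010. arXiv:1009.5633.

\bibitem{HatNor}
H.~Hatami and S.~Norine.
Undecidability of linear inequalities in graph homomorphism densities.
{\em J. Amer. Math. Soc.} 24:547--565, 2011.

\bibitem{HocMey}
M.~Hochman and T.~Meyerovitch.
A characterization of the entropies of multidimensional shifts of finite type.
{\em Ann. of Math.} 171:2011--2038, 2010.

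\bibitem{MIP}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen.
$\mathrm{MIP}^*=\mathrm{RE}$.
arXiv:2001.04383.

\bibitem{KapNor}
R.~Kapadia and S.~Norin.
Densities of minor-closed graph classes are rational.
arXiv:2009.13482.

\bibitem{LiuTho}
C.-H. Liu and R.~Thomas.
Robertson's conjecture I. Well-quasi-ordering bounded tree-width graphs by the topological minor relation.
Preprint, 2020.

\bibitem{Mad67}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
{\em Math. Ann.} 174:265--268, 1967.

\bibitem{Mad98}
W.~Mader.
$3n-5$ edges do force a subdivision of $K_5$.
{\em Combinatorica} 18:569--595, 1998.

\bibitem{McDPrz}
C.~McDiarmid and M.~Przykucki.
On the critical densities of minor-closed classes.
{\em European J. Combin.} 75:66--91, 2019.

\bibitem{Nor}
S.~Norin.
New tools and results in graph minor structure theory.
In {\em Surveys in Combinatorics 2015}, Cambridge University Press, 2015.

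\bibitem{Pik}
O.~Pikhurko.
On possible Tur\'an densities.
{\em Israel J. Math.} 201:415--454, 2014.

\bibitem{RobSey}
N.~Robertson and P.~D. Seymour.
Graph Minors. XX. Wagner's conjecture.
{\em J. Combin. Theory Ser. B} 92:325--357, 2004.

\bibitem{Rob}
R.~M. Robinson.
Undecidability and nonperiodicity for tilings of the plane.
{\em Invent. Math.} 12:177--209, 1971.

\end{thebibliography}
\end{document}
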